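\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\range}{\operatorname{range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sfc}{\mathsf{c}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On the existence of informative confidence sets and consistent estimators for linear functionals of solutions to integral equations}
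\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causal effects identified through instruments or proxies are often linear functionals of a solution $g$ of $E\{g(W,X)\mid Z,X\}=E(Y\mid Z,X)$. Smucler, Robins and Rotnitzky found laws near which such a functional takes every value, and left open the construction of uniformly valid confidence sets. We show that, for non-degenerate functionals that include all of their examples, what can be done is decided by a single cardinal $\kappa$, the smaller of the numbers of possible values of $(Z,X)$ and of $(W,X)$. If $\kappa$ is finite and $Y$ is bounded, we construct a uniformly valid confidence set that is asymptotically equivalent to the shortest Wald interval at every law of full rank. If $\kappa$ is infinite, the functional takes every value near every law of the model, so no uniformly valid set is informative anywhere. If $\kappa$ is countable, a consistent estimator nevertheless exists. If $\kappa$ is uncountable, the impossibility no longer needs any uniformity: no estimator is consistent at every law. For nonparametric instrumental variable regression this remains true under completeness, bounded solutions and source conditions of all orders.
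\end{abstract}

\section{Introduction}

Instruments and proxies are two standard devices for learning about causal effects when some confounders go unrecorded, and they lead to the same statistical problem. One observes $n$ independent copies of $O=(Y,Z,W,X)\sim P$, with $Y$ scalar, and the target is
\begin{equation}\label{eq:phi}
\varphi(P)=E_P\{m(O,g_P)\},\qquad\text{where}\quad E_P\{g_P(W,X)\mid Z,X\}=E_P(Y\mid Z,X)
\end{equation}
and $m$ is known and linear in its second argument. Given a model $\M$, sets $C_n=C_n(O_1,\dots,O_n)$ are called \emph{uniformly valid} and \emph{pointwise valid} at level $1-\gamma$ if, respectively,
\[
\liminf_n\inf_{P\in\M}P\{\varphi(P)\in C_n\}\ge1-\gamma
\qquad\text{and}\qquad
\inf_{P\in\M}\liminf_nP\{\varphi(P)\in C_n\}\ge1-\gamma .
\]

Extending the results of \cite{gleser} and \cite{dufour} on weak identification, \citet[Theorem 1]{srr} exhibit laws outside $\M$, with $Z$ and $W$ independent given $X$, near which $\varphi$ takes every value. They deduce that a uniformly valid set must be large under some laws. They also give a conservative set for binary $Z$, $W$ and $X$, and pose the general construction as an open problem. The closest later work is that of \cite{graham}. For finitely valued covariates and under regularity conditions, they prove that $\varphi$ is unbounded near laws of the model at which both the equation in \eqref{eq:phi} and its adjoint are ill-posed. This rules out informative locally uniform inference, which they contrast with the availability of pointwise inference under standard conditions. Rates under drifting instrument strength are obtained by \cite{han}, and confidence bands under moderately weak proxies by \cite{wang26}. The negative results in these papers concern guarantees that are uniform, or that hold along sequences of laws changing with $n$.

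This paper determines when uniform inference is possible, and when even consistency at each fixed law is impossible. Let $\kappa$ be the smaller of the numbers of possible values of $(Z,X)$ and of $(W,X)$. The answer is as follows.
\begin{center}
\begin{tabular}{lcc}
$\kappa$ & informative uniformly valid set & consistent estimator\\\hline
finite & yes & yes\\
countably infinite & no & yes\\
uncountable & no & no
\end{tabular}
\end{center}
Section \ref{sec:main} contains the negative entries. Theorem \ref{th:singular} replaces the special laws of \cite{srr} by all laws. For finitely valued covariates it overlaps with the result of \cite{graham}, adding that each prescribed value is attained exactly. Theorem \ref{th:pointwise}, our main result, removes the hypothesis of uniformity. Sections \ref{sec:countable} and \ref{sec:finite} contain the positive entries.

Several of our tools are borrowed. Perturbing a finite rank approximation of a law follows \cite{canay} and \cite{srr}. Hiding structure in random signs on a fine partition is classical; see \cite{ritov} and \cite{shah} for related arguments. Topological obstructions to consistency go back to \cite{lecam} and \cite{dembo}, and the passage from uniform to pointwise impossibility has recently been studied for conditional independence testing by \cite{sutherland}. The set in Section \ref{sec:finite} adapts the two-step projection method of \cite{chaudhuri}; see also \cite{andrews}.

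\section{The model}\label{sec:model}

Write $U=(Z,X)$ and $V=(W,X)$. Let $\mu=\mu_Y\times\mu_Z\times\mu_W\times\mu_X$ be a product of non-zero $\sigma$-finite Borel measures on Euclidean spaces, and let $\mathcal P(\mu)$ be the set of laws dominated by $\mu$. Distances, limits and closures of laws refer to total variation.

For a measure $\lambda$, let $N(\lambda)$ be the least cardinality of a Borel set that carries it. This is finite, $\aleph_0$, or the continuum $\mathfrak c$, the last exactly when $\lambda$ has a non-zero atomless part. We assume $N(\mu_Y),N(\mu_Z),N(\mu_W)\ge2$, and the absence of covariates corresponds to $N(\mu_X)=1$. Put
\[
\kappa=N(\mu_X)\cdot\min\{N(\mu_Z),N(\mu_W)\}.
\]

We take $m(o,\cdot)$ to be linear on bounded Borel functions $b$ of $V$, with $|m(o,b)|\le K\sup|b|$ for a constant $K$. Let $T_P:L^2(P_V)\to L^2(P_U)$ be the operator $g\mapsto E_P(g\mid U)$, let $T_P'$ be its adjoint, and let $r_P=E_P(Y\mid U)$. Let $\M_0$ consist of the laws $P\in\mathcal P(\mu)$ such that $E_PY^2<\infty$, some $\alpha_P\in L^2(P_V)$ satisfies $E_P\{m(O,b)\}=E_P(\alpha_Pb)$ for all bounded $b$, and the equations
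\begin{equation}\label{eq:two}
T_Pg=r_P,\qquad T_P'q=\alpha_P
\end{equation}
have square integrable solutions. For any solutions $g_P$ and $q_P$, the parameter is $\varphi(P)=E_P(\alpha_Pg_P)=E_P(q_PY)$. As in \cite{srr}, the model is
\[
\M=\{P\in\M_0\cap\mathcal R:\ \varphi(P)\in\mathcal S\},
\]
where $\mathcal R\subset\mathcal P(\mu)$ and $\mathcal S\subset\mathbb R$ express prior knowledge, and $\mathcal S$ has at least two points. The next two conditions are used only for the negative results.

\begin{condition}\label{c:m}
The value $m(o,b)$ does not depend on the component $z$ of $o$. Hence $\alpha_P$ is determined by the law of $(Y,W,X)$.
\end{condition}

\begin{condition}\label{c:R}
If $P\in\mathcal R$, then $\mathcal R$ contains all laws in $\mathcal P(\mu)$ that are close enough to $P$ and give $(Y,W,X)$ the same law as $P$.
\end{condition}

Condition \ref{c:m} takes the place of the simplicity and continuity conditions on $P\mapsto\alpha_P$ in \cite{srr}. It is not implied by them, but it holds in all of their examples, and it is also imposed by \cite{graham}. The requirement on $\mathcal R$ in \cite{srr} amounts, by Scheff\'e's lemma, to $\mathcal R$ being open. Condition \ref{c:R} is weaker, and even allows the law of $(Y,W,X)$ to be known.

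\begin{example}[Proximal average treatment effect; \citealp{miao}]\label{ex:prox}
Here $X=(A,L)$ with $A$ binary, $\mu_X$ is the product of counting measure and a measure $\mu_L$, $m(O,g)=g(W,1,L)-g(W,0,L)$ and $\alpha_P=(2A-1)/P(A\mid W,L)$.
\end{example}

\begin{example}[Nonparametric instrumental variables; \citealp{newey}]\label{ex:npiv}
There are no covariates, $m(O,g)=\int g\omega\,d\mu_W$ for any non-zero $\omega\in L^1(\mu_W)$, and $\alpha_P=\omega/f_{P,W}$, where $f_{P,W}$ is the density of $W$.
\end{example}

\begin{example}[Average treatment effect with an instrument; \citealp{wang18}]\label{ex:iv}
Here $Z$ and $W$ are binary, $m(O,g)=g(1,X)-g(0,X)$ and $\alpha_P=(2W-1)/P(W\mid X)$. Without covariates this is the Wald ratio that identifies the local average treatment effect.
\end{example}

If $\alpha_P$ is a function of $X$, or $Y$ is a function of $V$, then $\varphi(P)=E_P(\alpha_PY)$ and $Z$ plays no part. Definition \ref{d:nondeg} in the Appendix calls a law \emph{non-degenerate} when neither of these happens on a sufficiently rich set of covariate values, on which $Y$ and $\alpha_P$ are bounded. Let $\D$ be the set of non-degenerate laws in $\M_0\cap\mathcal R$, and $\overline\D$ its closure. Proposition \ref{p:examples} shows that, in the three examples, $\overline\D$ contains all of $\M$ whenever $\kappa$ is infinite and $\mathcal R$ is open. For dominating measures of the form assumed by \cite{srr} it then contains all of $\mathcal R$.

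\section{Main results}\label{sec:main}

Call $P^*\in\mathcal P(\mu)$ \emph{singular} if, for every $\zeta\in\mathcal S$, it is a limit of laws $P_i\in\M$ with $\varphi(P_i)=\zeta$. Theorem 1 of \cite{srr} asserts that a singular law exists.

\begin{theorem}\label{th:singular}
Assume Conditions \ref{c:m} and \ref{c:R}.
\begin{enumerate}
\item[(a)] If $\kappa$ is infinite, every law in $\overline\D$ is singular.
\item[(b)] If $\kappa$ is finite and $\mu_Y$ has bounded support, a law $P^*\in\D$ is singular if and only if $\rank T_{P^*}<\kappa$.
\end{enumerate}
\end{theorem}

For fixed $n$, the map $P\mapsto P(\zeta\in C_n)$ is continuous. This gives the following corollary.

\begin{corollary}\label{co:uniform}
If $P^*$ is singular then, for every $n$ and every confidence set $C_n$,
\[
\inf_{\zeta\in\mathcal S}P^*(\zeta\in C_n)\ \ge\ \inf_{P\in\M}P\{\varphi(P)\in C_n\}.
\]
\end{corollary}

Thus, at a singular law, a uniformly valid set excludes false values asymptotically no more often than the rule that ignores the data and reports $\mathcal S$ with probability $1-\gamma$ and the empty set otherwise.

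One might hope to escape by asking only for pointwise validity. The next theorem shows that this fails when $\kappa=\mathfrak c$. Let $\M^\dagger$ be the set of laws in $\M$ for which $T_P$ and $T_P'$ are injective, $g_P$ and $q_P$ are bounded, and $g_P$ and $\alpha_P$ lie in the range of $(T_P'T_P)^p$ for every integer $p\ge1$. These laws satisfy completeness in both directions, and source conditions \citep{bennett} of every order.

\begin{theorem}\label{th:pointwise}
Assume Conditions \ref{c:m} and \ref{c:R} and $\kappa=\mathfrak c$. Let $(C_n)$ be pointwise valid over $\M$ at level $1-\gamma$, where $0\le\gamma<1$. Fix $P^*\in\overline\D$, $\zeta_0\in\mathcal S$ and a countable set $\mathcal S_0\subset\mathcal S$. Then every neighbourhood of $P^*$ contains a law $P\in\M$ with $\varphi(P)=\zeta_0$ and
\[
\limsup_{n\to\infty}P(\zeta\in C_n)\ge1-\gamma\qquad\text{for all }\zeta\in\mathcal S_0 .
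\]
When there are no covariates, the same holds with $\M^\dagger$ in place of $\M$, both in the hypothesis and in the conclusion.
\end{theorem}

The law $P$ in this theorem does not change with $n$.

\begin{corollary}\label{co:pointwise}
Assume Conditions \ref{c:m} and \ref{c:R}, $\kappa=\mathfrak c$ and $\D\neq\emptyset$. For every pointwise valid $(C_n)$ and every $d<\diam\mathcal S$, each law in $\overline\D$ is a limit of laws $P\in\M$ with $\limsup_nP(\diam C_n>d)\ge1-2\gamma$. Moreover, no estimator converges in probability to $\varphi(P)$ at every $P\in\M$.
\end{corollary}

For the first claim, take $\zeta,\zeta_0\in\mathcal S$ with $|\zeta-\zeta_0|>d$ and combine Theorem \ref{th:pointwise} with validity at $P$. For the second, fix $0<d<\diam\mathcal S$ and note that the interval of length $d$ centred at a consistent estimator would be pointwise valid with $\gamma=0$. The corollary applies even when $\mathcal S$ has just two points.

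Call $(C_n)$ \emph{informative} if $\liminf_nP(\zeta\in C_n)<1-\gamma$ for some $P\in\M$ and $\zeta\in\mathcal S$. Combining the results above with Theorems \ref{th:countable} and \ref{th:finite} and Proposition \ref{p:examples} gives the classification announced in the Introduction.

\begin{corollary}
In Examples \ref{ex:prox}--\ref{ex:iv}, let $\mu_Y$ have bounded support, $\M=\M_0$ and $0<\gamma<1$. An informative uniformly valid confidence set exists if and only if $\kappa$ is finite. An estimator that is consistent at every law of $\M$ exists if and only if $\kappa\le\aleph_0$.
\end{corollary}

\section{A consistent estimator for the case of countable $\kappa$}\label{sec:countable}

On the sample space of $U$, and likewise on that of $V$, let $h_j$ be $2^{-j}$ times the indicator of the $j$th rectangle with rational vertices. The span of the $h_j$ is dense in $L^2$ of every law. Let $\Pn$ be the empirical mean and $\|b\|_n^2=\Pn b^2$.

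If $\kappa\le\aleph_0$, at least one of $U$ and $V$ is countably valued. We apply Tikhonov regularization to the equation whose unknown is a function of that variable. If $U$ is countably valued, let $\hat q$ minimize
\[
\sum_j\big[\Pn\{m(O,h_j)-q(U)h_j(V)\}\big]^2+n^{-1/2}\|q\|_n^2
\]
over all functions of the observed values of $U$, and put $\hat\varphi_n=\Pn(\hat qY)$. Otherwise let $\hat g$ minimize
\[
\sum_j\big[\Pn\, h_j(U)\{Y-g(V)\}\big]^2+n^{-1/2}\|g\|_n^2 .
\]
Let $\hat I$ be the set of values of $V$ with empirical frequency at least $n^{-1/4}$, and put $\hat\varphi_n=\Pn\, m(O,\hat g1_{\hat I})$.

\begin{theorem}\label{th:countable}
If $\kappa\le\aleph_0$, then $\hat\varphi_n\to\varphi(P)$ in probability under every $P\in\M_0$.
\end{theorem}

\section{A uniformly valid confidence set for the case of finite $\kappa$}\label{sec:finite}

In this section $\kappa$ is finite, $\mu_Y$ has bounded support and $0<\gamma<1$. One of $Z$ and $W$ may be continuous. For $u\in\mathbb R^\kappa$ and $\xi\in\ell^2$, define a pair $(g,q)$ as follows. If $V$ has $\kappa$ possible values, let $g$ be the function of $V$ with vector of values $u$, and let $q=\sum_j\xi_jh_j(U)$. Otherwise $U$ has $\kappa$ possible values; let $q$ have vector of values $u$, and let $g=\sum_j\xi_jh_j(V)$. In both cases the doubly robust score can be written as
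\[
\psi_{u,\xi}(O):=m(O,g)+q(U)\{Y-g(V)\}=\sa(O)\cdot u+\xi\cdot\{\sfc(O)-\sB(O)u\},
\]
where $\sa(O)\in\mathbb R^\kappa$, $\sfc(O)\in\ell^2$ and $\sB(O):\mathbb R^\kappa\to\ell^2$ are uniformly bounded. Denote their means by $\sa_P,\sfc_P,\sB_P$. For $P\in\M_0$, let $u_P$ be the vector of values of a solution $g_P$ in the first case, and of a solution $q_P$ in the second. Then
\begin{equation}\label{eq:gmm}
\sB_Pu_P=\sfc_P,\qquad \sa_P\cdot u_P=\varphi(P),\qquad E_P\psi_{u_P,\xi}=\varphi(P)\ \text{ for every }\xi .
\end{equation}
Because the $h_j$ have dense span, $\sB_P$ is injective if and only if $\rank T_P=\kappa$.

Set aside $\lceil\sqrt n\rceil$ observations as a pilot sample, and let $n_1$ be the number of remaining ones. Tildes denote averages over the pilot sample and hats denote averages over the rest. Let $\tilde S^2(u,\xi)$, $\hat S^2(u,\xi)$ and $S_P^2(u,\xi)$ be the two empirical variances and the true variance of $\psi_{u,\xi}$. A superscript $+$ denotes the Moore--Penrose inverse. The set is built in three steps.
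\begin{enumerate}
\item If $\tilde\sB$ is injective, let $\tilde\xi$ minimize $\tilde S^2(\tilde\sB^+\tilde\sfc,\xi)+\|\xi\|^2/\log n$ subject to $\tilde\sB^\top\xi=\tilde\sa$. Otherwise let $\tilde\xi=0$.
\item Let $G_n=\{u\in\mathbb R^\kappa:\|\hat\sfc-\hat\sB u\|\le(1+\|u\|)\,n^{-1/2}\log n\}$.
\item With $z_\gamma$ the $1-\gamma/2$ standard normal quantile, let $C_n$ be the union over $u\in G_n$ of the intervals
\begin{equation}\label{eq:set}
\hat\psi_{u,\tilde\xi}\ \pm\ \Big\{z_\gamma\,n_1^{-1/2}\hat S(u,\tilde\xi)+n_1^{-2/3}(1+\|u\|)(1+\|\tilde\xi\|)\Big\}.
\end{equation}
\end{enumerate}
\cite{srr} showed that plugging estimates of both $g_P$ and $q_P$ into the score test generally fails. Here only one of them is plugged in, and by \eqref{eq:gmm} its accuracy is irrelevant for coverage.

\begin{theorem}\label{th:finite}
The set $C_n$ is uniformly valid over $\M_0$ at level $1-\gamma$. Suppose further that $P\in\M_0$ and $\rank T_P=\kappa$. Put $\sigma_P^2=\inf\{S_P^2(u_P,\xi):\sB_P^\top\xi=\sa_P\}$, and let $\check\varphi_n$ be $\hat\psi_{u,\tilde\xi}$ evaluated at $u=\hat\sB^+\hat\sfc$. Then $\sqrt n\{\check\varphi_n-\varphi(P)\}$ converges in law to $N(0,\sigma_P^2)$, and the Hausdorff distance between $C_n$ and the interval $\check\varphi_n\pm z_\gamma\sigma_P/\sqrt n$ is $o_P(n^{-1/2})$.
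\end{theorem}

The constraint $\sB_P^\top\xi=\sa_P$ says that $\sum_j\xi_jh_j$ solves its equation in \eqref{eq:two}. It consists of $\kappa$ linear conditions, so such solutions are dense among all square integrable ones. Hence, when $b\mapsto m(O,b)$ is continuous from $L^2(P_V)$ to $L^2(P)$, $\sigma_P^2$ is the infimum of the variance of the score over all pairs of solutions. At full rank, uniform validity therefore costs nothing to first order relative to the best doubly robust Wald interval. At the non-degenerate laws of lower rank, Theorem \ref{th:singular}(b) and Corollary \ref{co:uniform} show that no uniformly valid set is informative.

\section{Discussion}

For the examples of \cite{srr}, the problem they pose has a positive solution exactly when $\kappa$ is finite. A single covariate with infinitely many values makes every uniformly valid set uninformative, even at laws where a binary instrument is strong. A single continuous covariate excludes consistent estimation over the model.

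Theorem \ref{th:pointwise} does not contradict the known pointwise limit theorems, which assume that nuisance functions can be estimated at given rates. It shows that existence, uniqueness and source conditions cannot substitute for such assumptions. This is reminiscent of the result of \cite{bakushinskii} that an ill-posed problem cannot be regularized without information on the noise level. Restrictions such as smoothness, monotonicity of the instrument, or a known bound on $g_P$ typically violate Condition \ref{c:R}, and our negative results do not cover them. Nor do those results cover maps $m$ that depend on $Z$, although Theorems \ref{th:countable} and \ref{th:finite} do.

\section{Appendix}

\subsection{Regularity conditions}

\begin{definition}\label{d:nondeg}
A law $P\in\mathcal P(\mu)$ for which $\alpha_P$ exists is non-degenerate if there are a Borel set $B$ of values of $X$ and a constant $c>0$ such that
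\begin{enumerate}
\item[(i)] $N(\mu_X|_B)\cdot\min\{N(\mu_Z),N(\mu_W)\}=\kappa$;
\item[(ii)] $P_V$ and $\mu_W\times\mu_X$ are equivalent on $\{X\in B\}$;
\item[(iii)] on $\{X\in B\}$, $Y$ and $\alpha_P$ are essentially bounded, $\var_P(\alpha_P\mid X)\ge c$ and $E_P\{\var_P(Y\mid V)\mid X\}\ge c$.
\end{enumerate}
\end{definition}

The conclusions of Theorems \ref{th:singular}(a) and \ref{th:pointwise} are preserved under limits in $P^*$. In their proofs we therefore fix $P^*\in\D$, with its set $B$. Every law that we construct gives $(Y,W,X)$ the same law $\nu$ as $P^*$ does. By Condition \ref{c:m} all these laws share one representer $\alpha$. By Condition \ref{c:R} there is $\eps_0>0$, which may be taken as small as we wish, such that those at distance less than $\eps_0$ from $P^*$ belong to $\mathcal R$.

On $\{X\in B\}$, and for bounded $b(V)$, define the bounded functions
\[
\bar\alpha=E_\nu(\alpha\mid X),\quad \tilde\alpha=\alpha-\bar\alpha,\quad
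\ell=\frac{Y-E_\nu(Y\mid V)}{E_\nu\{\var_\nu(Y\mid V)\mid X\}},\quad b^\circ=b-E_\nu(Yb\mid X)\,\ell .
\]
They satisfy
\begin{equation}\label{eq:circ}
E_\nu(\ell\mid V)=0,\quad E_\nu(Y\ell\mid X)=1,\quad E_\nu(b^\circ\mid V)=b,\quad E_\nu(Yb^\circ\mid X)=0 .
\end{equation}
These identities will let us change $T_P$ and $r_P$ independently of each other.

\subsection{Proof of Theorem \ref{th:singular}}

\subsubsection*{Changing the law on a set of covariate values}

Fix a law $\lambda$ equivalent to $\mu_Z$ and a bounded $t(z)$ with $\int t\,d\lambda=0$ and $\int t^2d\lambda=1$. Take $\tau>0$ with $\tau|t|(|\tilde\alpha^\circ|+|\ell|)\le1/2$. For a Borel set $B'\subset B$ and Borel maps $\theta,\eta:B'\to[-1,1]$, let $P_{\theta,\eta}$ agree with $P^*$ on $\{X\notin B'\}$, and let it have density
\begin{equation}\label{eq:theta}
1+\tau\,t(z)\{\theta(x)\tilde\alpha^\circ+\eta(x)\ell\}
\end{equation}
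with respect to $\nu\times\lambda$ on $\{X\in B'\}$. This law has marginal $\nu$ and lies within $P^*_X(B')$ of $P^*$.

\begin{lemma}\label{l:x}
If $\inf|\theta|>0$, then $P_{\theta,\eta}\in\M_0$ and $\varphi(P_{\theta,\eta})=c_{B'}+\int_{B'}(\eta/\theta)\,dP^*_X$, where $c_{B'}$ does not depend on $(\theta,\eta)$.
\end{lemma}

\begin{proof}
Off $B'$ keep the solutions of $P^*$. On $B'$, the law of $Z$ given $X$ is $\lambda$. With $v=\var_\nu(\alpha\mid X)$, \eqref{eq:circ} gives
\[
r=E_\nu(Y\mid X)+\tau\eta t,\qquad T\tilde\alpha=\tau\theta vt,\qquad T't=\tau\theta\tilde\alpha .
\]
Hence $g=E_\nu(Y\mid X)+\eta\tilde\alpha/(\theta v)$ and $q=\bar\alpha+t/(\tau\theta)$ are bounded solutions there, and $E_\nu(\alpha g\mid X)=\bar\alpha E_\nu(Y\mid X)+\eta/\theta$.
\end{proof}

If $N(\mu_X|_B)$ is infinite, then $B$ has subsets $B'$ of arbitrarily small positive probability. Constant $\theta$ and $\eta$ can give $\eta/\theta$ any real value. This proves part (a) in that case.

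\subsubsection*{Changing the law within one stratum}

Let $x\in B$ be an atom of $\mu_X$. We now change only the conditional law given $X=x$, and drop $x$ from the notation. Thus $\nu$ is a law of $(Y,W)$, $\bar\alpha$ is a constant, $\tilde\alpha\ne0$, and $P$ denotes a law of $(Y,Z,W)$ with marginal $\nu$. Call $P$ \emph{solvable with value} $\langle\alpha,g\rangle$ if $T_Pg=r_P$ and $T_P'q=\alpha$ have solutions. Inserting such a law into $P^*$ gives a law in $\M_0$, and its parameter is a fixed non-constant affine function of the value.

Let $\lambda=P_Z$ and $\Lambda=\nu\times\lambda$, and write $\chi\otimes b$ for the operator $g\mapsto\langle b,g\rangle\chi$. Suppose that $P\ge\delta\Lambda$ for some $\delta>0$, and that $\chi_j(z)$ and $b_j(w)$ are bounded with mean zero. If the function in braces below is bounded by $\delta$, then $Q$ is a law with the same marginals $\nu$ and $\lambda$, and \eqref{eq:circ} gives
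\begin{equation}\label{eq:perturb}
Q=P+\Big\{\sum_{j\ge1}\chi_jb_j^\circ+\chi_0\ell\Big\}\Lambda
\quad\Longrightarrow\quad
T_Q=T_P+\sum_{j\ge1}\chi_j\otimes b_j,\quad r_Q=r_P+\chi_0 .
\end{equation}
Whenever we specify a law by a change of $(T,r)$, we mean the law given by \eqref{eq:perturb}.

\begin{lemma}\label{l:zw}
Let $P\ge\delta\Lambda$, $T=T_P$ and $r=r_P$. Suppose that $s\in\ker T$ and $t\in\ker T'$ are bounded unit vectors with $\langle\alpha,s\rangle=\langle r,t\rangle=0$. Given $\zeta\in\mathbb R$, put
\[
d=\zeta-\bar\alpha E_\nu Y,\qquad g_0=E_\nu Y+d\,\tilde\alpha/\|\tilde\alpha\|^2,\qquad\rho=r-Tg_0 .
\]
For all small $\eps>0$, the law with
\begin{equation}\label{eq:Teps}
T_\eps=T+\eps(\rho\otimes s+t\otimes\tilde\alpha),\qquad r_\eps=r+\eps d\,t
\end{equation}
is solvable with value $\zeta$.
\end{lemma}

\begin{proof}
Since $T1=1$ and $T'1=1$, the functions $s$ and $t$ have mean zero. So does the bounded function $\rho$, and \eqref{eq:perturb} applies. Moreover $s\perp g_0$, $s\perp\tilde\alpha$, $t\perp\rho$ and $\langle\tilde\alpha,g_0\rangle=d$. Therefore
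\[
T_\eps(g_0+s/\eps)=Tg_0+\rho+\eps d\,t=r_\eps,\qquad T_\eps'(\bar\alpha+t/\eps)=\bar\alpha+\tilde\alpha=\alpha,
\]
and $\langle\alpha,g_0+s/\eps\rangle=\bar\alpha E_\nu Y+d=\zeta$.
\end{proof}

Call $P$ \emph{tame} if $P=f\Lambda$, where $\inf f>0$ and $f$ is a finite sum of products of a bounded function of $z$ and a bounded function of $(y,w)$. For a tame law, the ranges of $T$ and $T'$ are finite dimensional and consist of bounded functions.

\begin{lemma}\label{l:tame}
Let $N(\mu_Z)$ and $N(\mu_W)$ be infinite, and let $\zeta\in\mathbb R$. Every dominated law $P$ with marginal $\nu$ is a limit of tame laws that have marginal $\nu$, are solvable with value $\zeta$, and have $Z$-marginal equivalent to $\mu_Z$.
\end{lemma}

\begin{proof}
Mixing $P$ slightly with $\nu\times\lambda_0$, where $\lambda_0$ is a law equivalent to $\mu_Z$, we may assume that $\lambda$ is equivalent to $\mu_Z$. As $\mu$ is a product, $P$ has a density $f$ with respect to $\Lambda$. Take refining finite partitions of the spaces of $(y,w)$ and of $z$ that generate the Borel sets, and let $f_j$ be the $\Lambda$-conditional mean of $f$ given the $j$th product partition. Then $f_j\Lambda$ has marginals $\nu$ and $\lambda$, and $f_j\to f$ in $L^1(\Lambda)$ by martingale convergence. The laws with densities $(1-1/j)f_j+1/j$ are tame. For each of them, the requirements on $s$ and $t$ in Lemma \ref{l:zw} are finitely many linear conditions on infinite dimensional spaces of bounded functions, so they can be met. Apply that lemma with $\eps$ small.
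\end{proof}

If $\kappa$ is infinite and $N(\mu_X|_B)$ is finite, then $B$ contains an atom, and $N(\mu_Z)$ and $N(\mu_W)$ are infinite. Lemma \ref{l:tame} thus completes the proof of part (a).

\subsubsection*{Treating the case of finite $\kappa$}

Here $B$ carries $\mu_X$. If $\rank T_{P^*}<\kappa$, then the conditional law $P$ in some stratum has $\rank T_P<\min\{N(\mu_Z),N(\mu_W)\}$. Choose a bounded unit vector $s\in\ker T_P$. It is orthogonal to $\alpha\in\range T_P'$. With $\lambda_0$ as above, let $P_1=(1-\delta)P+\delta\,\nu\times\lambda_0$, let $\lambda$ be its $Z$-marginal, and let $P_2=(1-\delta)P_1+\delta\,\nu\times\lambda$.

A function of $(Y,W)$ with conditional mean zero given $Z$ under $P$ has the same property under $P_2$. Hence $\ker T_{P_2}\supset\ker T_P$ and $r_{P_2}\in\range T_{P_2}$. In particular $\rank T_{P_2}<N(\lambda)$, so there is a bounded unit vector $t\in\ker T'_{P_2}$, and $t\perp r_{P_2}$. Lemma \ref{l:zw} applies to $P_2$. Taking $\delta$ and then $\eps$ small shows that $P^*$ is singular.

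If $\rank T_{P^*}=\kappa$, then $\sB_P$ is injective for $P$ near $P^*$. For such $P\in\M_0$, \eqref{eq:gmm} gives $\varphi(P)=\sa_P\cdot\sB_P^+\sfc_P$, which is continuous at $P^*$. Since $\mathcal S$ has at least two points, $P^*$ is not singular. \qed

\subsection{Proof of Theorem \ref{th:pointwise}}

Say that a family of laws \emph{imitates} $Q$ if, for every $n$ and every event $F$, $Q^n(F)$ is at most the supremum of $P^n(F)$ over the family. We will construct a non-empty open subset $\K$ of a complete metric space, and a continuous map $k\mapsto P_k$ on it, with two properties.
\begin{enumerate}
\item[(A)] Each $P_k$ belongs to $\M$, has $\varphi(P_k)=\zeta_0$ and lies within $\eps_0$ of $P^*$.
\item[(B)] For each non-empty open $G\subset\K$ and each $\zeta\in\mathcal S\setminus\{\zeta_0\}$, the family $\{P_k:k\in G\}$ imitates some $Q\in\M$ with $\varphi(Q)=\zeta$.
\end{enumerate}
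This suffices. For $\zeta\in\mathcal S_0\setminus\{\zeta_0\}$ and $j\ge1$, the set
\begin{equation}\label{eq:open}
\{k\in\K:\ P_k(\zeta\in C_n)>1-\gamma-1/j\text{ for some }n\ge j\}
\end{equation}
is open. It meets every non-empty open $G$, by (B) and the validity of $(C_n)$ at $Q$. By Baire's theorem some $k$ lies in all these sets, and $P_k$ is the required law. The conclusion for $\zeta=\zeta_0$ follows from validity at $P_k$.

\subsubsection*{Hiding the instrument in a continuous covariate}

Suppose first that $N(\mu_X|_B)=\mathfrak c$. Choose disjoint $B_0,B_1\subset B$ of positive probability, containing no atoms, with $P^*_X(B_0\cup B_1)<\eps_0$. We use the laws \eqref{eq:theta} with $B'=B_0\cup B_1$. On $B_0$, fix constants $\theta\neq0$ and $\eta$ with $c_{B'}+P_X^*(B_0)\eta/\theta=\zeta_0$.

Let $\K_0$ be the set of maps $(\theta,\eta):B_1\to\{-1,1\}\times[-1,1]$ such that $\int_{B_1}\eta\theta\,dP^*_X=0$ and $\eta$ vanishes on a set of positive probability. Let $\K$ be its closure in $L^1(P^*_X)$. The range restriction and the integral condition pass to the closure, so Lemma \ref{l:x} gives (A).

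To prove (B), take $(\theta,\eta)\in G\cap\K_0$. Choose $B_2\subset\{\eta=0\}$ whose probability $p>0$ is less than that of $\{\eta=0\}$, and so small that every element of $\K$ agreeing with $(\theta,\eta)$ off $B_2$ lies in $G$. Choose $\theta_0\in(0,1)$ and $\eta_0\in[-1/2,1/2]$ with
\[
p\,\eta_0(1-\theta_0^2)/\theta_0=\zeta-\zeta_0 .
\]
Let $Q$ be the law obtained by replacing $(\theta,\eta)$ on $B_2$ with the constants $(\theta_0,\eta_0(1-\theta_0^2))$. By Lemma \ref{l:x}, $Q\in\M$ and $\varphi(Q)=\zeta$.

Split $B_2$ into $J$ cells of equal probability. As there are no atoms, the $i$th cell carries a function $u_i$ that is uniform on $[0,1)$ under the conditional law of $X$ in that cell. Let $\sigma_1,\dots,\sigma_J$ be independent and uniform on $[0,1)$. On the $i$th cell put $\theta_\sigma=1$ if the fractional part of $u_i+\sigma_i$ is less than $(1+\theta_0)/2$, and $\theta_\sigma=-1$ otherwise. Put $\eta_\sigma=\eta_0(1-\theta_0\theta_\sigma)$ on $B_2$, and keep $(\theta,\eta)$ elsewhere. For every $\sigma$,
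\[
\int_{B_2}\eta_\sigma\theta_\sigma\,dP_X^*=\eta_0\int_{B_2}(\theta_\sigma-\theta_0)\,dP_X^*=0,
\]
so $(\theta_\sigma,\eta_\sigma)\in G$. For every $x\in B_2$, the mean of $(\theta_\sigma(x),\eta_\sigma(x))$ over $\sigma$ is $(\theta_0,\eta_0(1-\theta_0^2))$. The density \eqref{eq:theta} is affine in $(\theta,\eta)$, so Lemma \ref{l:mix} applies with $\pi\le1/J$. Letting $J\to\infty$ proves (B).

\subsubsection*{Building the space $\K$ within one stratum}

Suppose now that $N(\mu_X|_B)\le\aleph_0$. Then $B$ contains an atom and $N(\mu_Z)=N(\mu_W)=\mathfrak c$. We work in that stratum, and from now on $\zeta_0$ and $\zeta$ denote the values in the stratum that correspond to the given values of $\varphi$. By Lemma \ref{l:tame}, some tame solvable law with value $\zeta_0$ is at distance less than $\eps_0$ from the conditional law of $P^*$. Fix its $Z$-marginal $\lambda$, which is equivalent to $\mu_Z$.

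Let $\K_0$ be the set of tame solvable laws $f\Lambda$ with marginals $\nu$ and $\lambda$ and value $\zeta_0$. For such a law, $T'T$ is invertible on $\range T'$. This space contains $\alpha$ and exactly one solution $g$. Identify the law with the sequence
\[
\big(f,\ (g^{(p)},\alpha^{(p)})_{p\ge0}\big),\qquad g^{(p)}=(T'T)^{-p}g,\quad\alpha^{(p)}=(T'T)^{-p}\alpha .
\]
This sequence lies in a countable product of $L^\infty$ spaces, which is completely metrizable. Let $\K$ be the part of the closure of $\K_0$ on which $f\Lambda$ is at distance less than $\eps_0$ from the conditional law of $P^*$. It is non-empty and open in that closure.

The operator $T$ and the function $r$ depend continuously on $f$. Hence the identities
\[
Tg^{(0)}=r,\quad (T'T)^pg^{(p)}=g^{(0)},\quad (T'T)^p\alpha^{(p)}=\alpha,\quad\langle\alpha,g^{(0)}\rangle=\zeta_0
\]
hold throughout $\K$. Every law in $\K$ thus has value $\zeta_0$, has the bounded solutions $g^{(0)}$ and $T\alpha^{(1)}$, and satisfies source conditions of every order. This gives (A).

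\subsubsection*{Constructing the law $Q$}

Given $G$ and $\zeta\ne\zeta_0$, take $P\in G\cap\K_0$, with $T$, $r$ and $g$ as above. Choose bounded unit vectors $s\in\ker T$ and $t\in\ker T'$. Since $P$ is solvable, Lemma \ref{l:zw} applies, and we use its notation. The spaces
\[
H_W=\range T'\oplus\mathbb Rs,\qquad H_Z=\range T\oplus\mathbb Rt
\]
have the same finite dimension. The functions $1$, $\tilde\alpha$ and $g_0$ lie in $\range T'$, and $\rho=T(g-g_0)$. So $T_\eps$ maps $H_W$ into $H_Z$ and vanishes on $H_W^\perp$. Also
\[
T_\eps(g-g_0-s/\eps)=\eps(\zeta_0-\zeta)\,t .
\]
Thus the range of $T_\eps$ contains $t$, and then by \eqref{eq:Teps} it contains $\range T$. It follows that $T_\eps:H_W\to H_Z$ is a bijection.

Let $(s_i)$ and $(t_i)$ be orthonormal bases of $H_W^\perp$ and $H_Z^\perp$ made of bounded functions. They exist by the Gram--Schmidt process, because $H_W$ and $H_Z$ consist of bounded functions. Given a small $\beta>0$, choose $\beta_i>0$ with $\sum_i\beta_i\|t_is_i^\circ\|_\infty\le\beta$. For $J\le\infty$, let $Q_J$ be the law with operator $T_\eps+\sum_{i\le J}\beta_i\,t_i\otimes s_i$ and regression function $r_\eps$. Put $Q=Q_\infty$, so that $Q_J\to Q$.

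The bounded solutions found in Lemma \ref{l:zw} lie in $H_W$ and $H_Z$, so they remain solutions under $Q$, with value $\zeta$. The operator $T_Q$ is the direct sum of the bijection $T_\eps$ and a diagonal operator with positive entries. Therefore $T_Q$ and $T_Q'$ are injective, and $H_W\subset\range(T_Q'T_Q)^p$ for all $p$. For small $\beta$ and $\eps$, the law $Q$ is close enough to $P$ to yield an element of $\M$. When there are no covariates, $Q\in\M^\dagger$.

\subsubsection*{Imitating $Q$ by laws with value $\zeta_0$}

We use the following consequence of Lyapunov's convexity theorem. Given finitely many integrable functions on an atomless finite measure space, there is a measurable function with values $\pm1$ that is orthogonal to all of them.

Let $J$ be finite. The set of values of $W$ that are not atoms has probability $p_W>0$. Split it into $J$ cells of equal probability. On each cell choose a function with values $\pm1$, extended by zero, that is orthogonal to $H_W$, to $s_1,\dots,s_J$ and to $E_\nu(Y\mid W)$. Multiply these functions by independent symmetric random signs, add them, and divide by $\sqrt{p_W}$. The result $s_*$ is a unit vector with $|s_*|\le p_W^{-1/2}$ and $s_*^\circ=s_*$. With new independent signs, construct in the same way a unit vector $t_*(z)$ orthogonal to $H_Z$ and to $t_1,\dots,t_J$. Writing $\sigma$ for the collection of all signs, put
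\[
P_\sigma=Q_J+\beta\,(t\,s_*+t_*\,s^\circ)\,\Lambda .
\]
The density of $P_\sigma$ at $(y,z,w)$ involves only the signs of the cells containing $w$ and $z$, and its mean over $\sigma$ is the density of $Q_J$. Lemma \ref{l:mix} applies with $\pi\le2/J$, also after the laws are inserted into $P^*$. Since $Q_J\to Q$, the family of all $P_\sigma$, over all $J$, imitates $Q$.

It remains to choose $\beta$ and $\eps$, independently of $J$ and $\sigma$, so that $P_\sigma\in G$. The density of $P_\sigma$ differs from that of $P$ by $O(\beta+\eps)$ in supremum norm, uniformly in $J$ and $\sigma$. In particular $P_\sigma$ is tame for small $\beta$ and $\eps$. Its operator is the direct sum of $\sum_{i\le J}\beta_i\,t_i\otimes s_i$ and
\[
R_\eps=T_\eps+\beta(t\otimes s_*+t_*\otimes s):\ H_W\oplus\mathbb Rs_*\longrightarrow H_Z\oplus\mathbb Rt_* .
\]
Fix orthonormal bases of $H_W$ and $H_Z$ and append $s_*$ and $t_*$. In these bases, the matrix of $R_\eps$ and the coordinates of $\alpha$ and $r_\eps$ do not depend on $J$ or $\sigma$. At $\eps=0$ the matrix is invertible, being the direct sum of $T:\range T'\to\range T$ and the map $s_*\mapsto\beta t$, $s\mapsto\beta t_*$.

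Hence, for fixed $\beta$ and small $\eps$, the matrix is invertible and $P_\sigma$ is solvable. As $\eps\to0$, each $g^{(p)}$ and $\alpha^{(p)}$ of $P_\sigma$ converges to that of $P$. This convergence is in supremum norm and uniform in $J$ and $\sigma$, because the basis functions are uniformly bounded. Finally, $\langle\tilde\alpha,g\rangle=\zeta_0-\bar\alpha E_\nu Y$, so
\[
R_\eps\Big\{g+\frac\eps\beta(\zeta-\zeta_0)s_*\Big\}=r+\eps\langle\tilde\alpha,g\rangle t+\eps(\zeta-\zeta_0)t=r_\eps .
\]
Since $s_*\perp\alpha$, the value of $P_\sigma$ is exactly $\zeta_0$, and $P_\sigma\in\K_0$. The set $G$ contains a neighbourhood of $P$ that restricts only finitely many coordinates. Taking first $\beta$ and then $\eps$ small therefore puts every $P_\sigma$ in $G$. This proves (B), and with it the first statement of the theorem.

\subsubsection*{Making the final law complete}

Suppose that there are no covariates. We have used validity only at laws $Q\in\M^\dagger$ and at the final law $P_k$. So we need only arrange that the operators $T$ and $T'$ of $P_k$ are injective.

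For $b\in L^2(\nu_W)$ and $j\ge1$, the set of points of $\K$ at which $b$ is at distance less than $1/j$ from $\range T'$ is open. It is also dense. Indeed, given a point of $\K\cap\K_0$, take orthonormal bases $(s_i)$ of $\ker T$ and $(t_i)$ of $\ker T'$ made of bounded functions, and add $\beta\sum_{i\le J}t_i\otimes s_i$ to $T$, with $J$ large and then $\beta$ small. This adds $s_1,\dots,s_J$ to $\range T'$, changes $f$ arbitrarily little, and leaves the other coordinates unchanged. The same argument applies to $\range T$.

Include these sets, for all $j$ and for $b$ in countable dense subsets of the two $L^2$ spaces, along with the sets \eqref{eq:open} when applying Baire's theorem. At the resulting law $T$ and $T'$ both have dense range, so both are injective. \qed

\subsection{Proof of Theorem \ref{th:countable}}

Fix solutions $g$ and $q$ under $P$. Suppose first that $U$ is countably valued. At the true $q$, the first term of the criterion has mean $O(1/n)$. Comparing $\hat q$ with $q$ gives $\|\hat q\|_n\le\|q\|+o_P(1)$, and shows that the first term at $\hat q$ is $o_P(1)$. Hence $\Pn(\hat qb)\to E_P(\alpha_Pb)$ in probability for every $b$ in the span of the $h_j(V)$. Write
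\[
\hat\varphi_n=\Pn\{\hat q(Y-g)\}+\Pn\{\hat q(g-b)\}+\Pn(\hat qb).
\]
The first term is $o_P(1)$ by Lemma \ref{l:cells}. The second is at most $\|q\|\,\|g-b\|+o_P(1)$ in absolute value. Letting $b\to g$ in $L^2(P_V)$ proves the claim.

Suppose now that $V$ is countably valued. The same argument gives $\|\hat g\|_n\le\|g\|+o_P(1)$. With the decomposition $\alpha_P=(\alpha_P-q)+(q-b)+b$, for $b$ in the span of the $h_j(U)$, it also gives $\Pn(\hat g\alpha_P)\to E_P(qY)=\varphi(P)$.

Let $e_v$ be the indicator of the value $v$, and let $p_v$ and $\hat p_v$ be its true and empirical probabilities. Since $\sum_v|m(o,e_v)|\le K$,
\[
\sum_v\{\Pn m(O,e_v)-\alpha_P(v)p_v\}^2=O_P(1/n),\qquad\text{while}\qquad\sum_{v\in\hat I}\hat g(v)^2\le n^{1/4}\|\hat g\|_n^2 .
\]
By the Cauchy--Schwarz inequality, $\hat\varphi_n=\sum_{v\in\hat I}\hat g(v)\alpha_P(v)p_v+o_P(1)$. Next, $\sum_v(\hat p_v-p_v)^2=O_P(1/n)$, so $\max_{v\in\hat I}|p_v/\hat p_v-1|=o_P(1)$ and $\hat\varphi_n=\Pn(\hat g\alpha_P1_{\hat I})+o_P(1)$. Finally, $\hat I$ contains any given finite set of atoms of $P_V$ with probability tending to one. Therefore $\|\alpha_P(1-1_{\hat I})\|_n=o_P(1)$, and $\hat\varphi_n=\Pn(\hat g\alpha_P)+o_P(1)$. \qed

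\subsection{Proof of Theorem \ref{th:finite}}

We use repeatedly that an average of $n$ independent copies of a bounded Hilbert space valued variable has mean squared error $O(1/n)$.

\subsubsection*{Showing uniform validity}

By \eqref{eq:gmm} and Chebyshev's inequality, $P(u_P\notin G_n)=O(1/\log^2n)$ uniformly over $\M_0$. So it suffices to study the interval \eqref{eq:set} at $u=u_P$. Given the pilot sample, the variables
\[
\frac{\psi_{u_P,\tilde\xi}(O_i)-\varphi(P)}{(1+\|u_P\|)(1+\|\tilde\xi\|)}
\]
in the main sample are independent and identically distributed with mean zero. They are bounded by a constant that depends neither on $P$ nor on $\tilde\xi$. Let $v$ be their variance and $\hat v$ their empirical variance.

If $v<n_1^{-1/2}$, their average exceeds $n_1^{-2/3}$ in absolute value with probability at most $n_1^{-1/6}$. If $v\ge n_1^{-1/2}$, the Berry--Esseen bound for their standardized average is $O\{(n_1v)^{-1/2}\}=O(n^{-1/4})$, and $E|\hat v/v-1|$ obeys the same bound. In both cases the interval misses $\varphi(P)$ with probability at most $\gamma+o(1)$, uniformly in $P$ and $\tilde\xi$.

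\subsubsection*{Showing equivalence to the Wald interval}

Fix $P$ with $\sB_P$ injective. The first and second pilot moments of $(\sa,\sB,\sfc)$ have errors $O_P(n^{-1/4})$. Hence $\tilde u:=\tilde\sB^+\tilde\sfc=u_P+O_P(n^{-1/4})$, and
\[
\sup_\xi\frac{|\tilde S^2(\tilde u,\xi)-S_P^2(u_P,\xi)|}{1+\|\xi\|^2}=O_P(n^{-1/4}).
\]
If $\sB_P^\top\xi=\sa_P$, then $\xi+(\tilde\sB^+)^\top(\tilde\sa-\tilde\sB^\top\xi)$ satisfies the pilot constraint and converges to $\xi$ in probability. So the minimum in Step 1 is at most $\sigma_P^2+o_P(1)$. It follows that
\[
\|\tilde\xi\|^2=O_P(\log n),\qquad S_P^2(u_P,\tilde\xi)\le\sigma_P^2+o_P(1),\qquad \Delta:=\sa_P-\sB_P^\top\tilde\xi=O_P(n^{-1/4}\sqrt{\log n}).
\]
The vector $\tilde\xi+(\sB_P^+)^\top\Delta$ satisfies the true constraint, and $S_P(u_P,\cdot)$ is Lipschitz. Therefore $S_P(u_P,\tilde\xi)\to\sigma_P$ in probability. Lindeberg's theorem, applied given the pilot sample to summands of size $O_P(\sqrt{\log n})$, shows that $\sqrt n\{\hat\psi_{u_P,\tilde\xi}-\varphi(P)\}$ converges in law to $N(0,\sigma_P^2)$.

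With probability tending to one, $u_P\in G_n$ and the least singular value of $\hat\sB$ exceeds half that of $\sB_P$. On this event every $u\in G_n$ satisfies
\[
\|\hat\sB(u-u_P)\|\le(2+2\|u_P\|+\|u-u_P\|)\,n^{-1/2}\log n .
\]
So $\|u-u_P\|=O_P(n^{-1/2}\log n)$ uniformly over $u\in G_n\cup\{\hat\sB^+\hat\sfc\}$. Uniformly over the same set, $\hat S(u,\tilde\xi)=\sigma_P+o_P(1)$, the last term in \eqref{eq:set} is $o_P(n^{-1/2})$, and
\[
\hat\psi_{u,\tilde\xi}-\hat\psi_{u_P,\tilde\xi}=(\hat\sa-\hat\sB^\top\tilde\xi)\cdot(u-u_P)=O_P(n^{-3/4}\log^{3/2}n).
\]
Both remaining claims follow. \qed

\subsection{Auxiliary results}

\begin{lemma}\label{l:mix}
Let $\sigma=(\sigma_i)$ be a finite family of independent random variables, and let the laws $P_\sigma$ have jointly measurable densities $f_\sigma$. Suppose that $f_\sigma(o)$ depends only on the $\sigma_i$ with $i$ in a set $I(o)$, and that its mean over $\sigma$ is the density of a law $Q$ at $o$. Put $\pi=Q^2\{I(O_1)\cap I(O_2)\ne\emptyset\}$. Then $\sup_\sigma P_\sigma^n(F)\ge Q^n(F)-n^2\pi$ for every event $F$.
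\end{lemma}

\begin{proof}
Let $F'$ be the event that $I(O_1),\dots,I(O_n)$ are pairwise disjoint. On $F'$ the factors of $\prod_if_\sigma(o_i)$ are independent, so the mean of the product is the density of $Q^n$. Hence $E_\sigma P_\sigma^n(F)\ge Q^n(F\cap F')\ge Q^n(F)-n^2\pi$.
\end{proof}

\begin{lemma}\label{l:cells}
Let $D$ be countably valued, and let $R$ be square integrable with $E(R\mid D)=0$. Then $\sup\{|\Pn\{R\,b(D)\}|:\|b\|_n\le1\}\to0$ in probability.
\end{lemma}

\begin{proof}
Let $n_d$ be the number of observations with $D_i=d$. The square of the supremum is $n^{-1}\sum_{d:n_d>0}n_d^{-1}(\sum_{i:D_i=d}R_i)^2$. Its mean is
\[
n^{-1}\sum_dP(n_d>0)\,E(R^2\mid D=d)\le\sum_d\min\{n^{-1},P(D=d)\}\,E(R^2\mid D=d),
\]
which tends to zero by dominated convergence.
\end{proof}

\section{Non-degeneracy in the examples}

\begin{proposition}\label{p:examples}
In Examples \ref{ex:prox}--\ref{ex:iv}, $\M_0$ is non-empty. If $\kappa$ is finite, it contains a law with $\rank T_P=\kappa$. If $\kappa$ is infinite and $\mathcal R$ is open, then $\M_0\cap\mathcal R\subset\overline\D$. If in addition $N(\mu_Z)$ and $N(\mu_W)$ are equal or both infinite, then $\mathcal R\subset\overline\D$.
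\end{proposition}

\begin{proof}
For the last two claims we may take $\mathcal R=\mathcal P(\mu)$, since $\mathcal R$ is open. Put $L=X$ in Examples \ref{ex:npiv} and \ref{ex:iv}. In each example, $\alpha_P$ at $L=l$ depends only on the conditional law given $L=l$. Hence $\M_0$ is closed under conditioning on a set of values of $L$, and under finite mixtures of laws carried by disjoint sets of such values.

Consider first the problem with $L$ removed. Call a law \emph{good} if (ii) and (iii) of Definition \ref{d:nondeg} hold with $B$ the whole space. Good laws are dense, as the following arbitrarily small changes show.
\begin{enumerate}
\item Mix in a law with positive density.
\item In Examples \ref{ex:prox} and \ref{ex:iv}, replace the binary treatment by a fair coin with small probability. In Example \ref{ex:npiv}, mix in a law under which $W$ has density proportional to $|\omega|$. Now $\alpha_P$ is bounded.
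\item If $\alpha_P$ is constant in $w$, multiply the density by $1+\eps b(W)(A-EA)$ in Example \ref{ex:prox}, or by $1+\eps b(W)$ in Example \ref{ex:npiv}, where $b\ne0$ is bounded with mean zero. In Example \ref{ex:iv}, $\alpha_P$ is never constant in $w$.
\item Replace $Y$ by an independent bounded non-constant variable, with law dominated by $\mu_Y$, whenever $|Y|$ is large and also with a small probability otherwise.
\end{enumerate}

Lemma \ref{l:x} uses the solutions of $P^*$ only off $B'$. Applying it to a good law, with $B'$ the whole space, $\theta=1$ and $\eta=0$, gives a good law $P_0\in\M_0$ that is tame in each stratum. If $\kappa$ is finite, we can raise the rank in each stratum to $\min\{N(\mu_Z),N(\mu_W)\}$ by adding small multiples of $t_i\otimes s_i$, with $s_i\in\ker T$ and $t_i\in\ker T'$ bounded and orthonormal. The solutions orthogonal to these kernels remain solutions. Adjoining an independent $L$ with law equivalent to $\mu_L$ proves the first two claims.

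Next let $N(\mu_Z)$ and $N(\mu_W)$ be equal or both infinite. Then every good law is a limit of good laws in $\M_0$. In the infinite case, apply Lemma \ref{l:tame} in each stratum. In the finite case, mix in the law with the same $\nu$ under which $Z$ is a one-to-one function of $W$. The determinant of the table of $(Z,W)$ in each stratum is a non-zero polynomial in the mixing weight, so $T$ is invertible for all small positive weights.

Now restore $L$. By martingale convergence, every law is a limit of laws under which $L$ is independent of the other variables given its cell in a finite partition. Approximating in each cell by a good law in $\M_0$ shows that $\M_0$ is dense in $\mathcal P(\mu)$ when $N(\mu_Z)$ and $N(\mu_W)$ are equal or both infinite.

Finally, let $\kappa$ be infinite. If $\kappa=\min\{N(\mu_Z),N(\mu_W)\}$, the approximating laws just built are non-degenerate, with $B$ the set on which the density of $L$ is positive. Otherwise $\kappa=N(\mu_L)$. Given $P\in\M_0$, choose a set $B_L$ of small $P$-probability with $N(\mu_L|_{B_L})=\kappa$, and a law $\lambda_L$ equivalent to $\mu_L|_{B_L}$. For small $\eps>0$, the law $(1-\eps)P(\cdot\mid L\notin B_L)+\eps\,P_0\times\lambda_L$ is close to $P$, belongs to $\M_0$, and is non-degenerate with $B=\{L\in B_L\}$. Hence $\M_0\subset\overline\D$, and the last claim follows from the density of $\M_0$.
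\end{proof}

\end{document}
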